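\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ANN}{\textsf{ANN}}
\newcommand{\LSH}{\textsf{LSH}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}[1]{\mathbf{E}\!\left[#1\right]}
\newcommand{\Prob}[1]{\mathbf{Pr}\!\left[#1\right]}

\title{Proximity with Fewer Distractions:\\
  A Short Proof for Robust Approximate Nearest Neighbor Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In $k$-robust nearest neighbor search, the distance between a query and a
  data point is measured after discarding the $k$ coordinates where they
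  differ the most. Har-Peled and Mahabadi reduced a bi-criterion version of
  this problem to $O(n^\delta \log n)$ standard approximate nearest neighbor
  (\ANN) queries.

  We give a short proof of their theorem, whose only probabilistic tools are
  Markov's inequality and the union bound. The proof gives somewhat more.
  Using $c^{1/\rho}$-\ANN{} data-structures for the $L_\rho$-norm, it
  achieves approximation $(8c)^{1/\rho}$ while ignoring $O(k/\delta)$
  coordinates, so the approximation no longer depends on $\delta$, and the
  number of ignored coordinates no longer depends on $c$. The same argument
  handles the budgeted and the $(1+\eps)$-approximate variants.
\end{abstract}

\section{Introduction}

A data-structure for \emph{approximate nearest neighbor} (\ANN) search stores
a set $P$ of $n$ points in $\R^d$, and reports for a query $q$ a point of $P$
that is nearly closest to it. Under an $L_\rho$-norm, one corrupted
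coordinate is enough to make the right answer look arbitrarily far away. To
cope with this, Har-Peled and Mahabadi \cite{HM17a} introduced the
\emph{$k$-robust nearest neighbor} problem, where every pair of points may
discard its own $k$ worst coordinates before its distance is measured.

Their main theorem reduces this problem to standard \ANN{} search. Let $r$ be
the $k$-robust distance from $q$ to $P$, let $\delta \in (0,1)$, and let
$c \geq 1$. With $O(n^\delta \log n)$ queries to $c^{1/\rho}$-\ANN{}
data-structures, each built on a random sample of the coordinates, they find a
point at distance $O(r(c+1/\delta)^{1/\rho})$ from $q$ once
$O(k(c+1/\delta))$ coordinates are ignored. The purpose of this paper is to
give a simpler proof of this theorem.

\subsection{Results}

\begin{compactenum}[(A)]
\item \textsc{A short proof of the reduction.}
  In Section~\ref{sec:main} we prove the theorem of
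  \cite[Section~3.3]{HM17a} in full, with the same bounds on the number and
  the dimension of the \ANN{} data-structures. The proof consists of two
  lemmas of a few lines each and one chain of inequalities. It improves the
  distance to $(8c)^{1/\rho} r$, and the number of ignored coordinates to
  $O(k/\delta)$.

  \smallskip
\item \textsc{Budgeted version.}
  The argument carries over when each coordinate has its own cost for being
  ignored, see Section~\ref{sec:budget}. The knapsack approximation that
  \cite{HM17a} runs at query time is not needed.

  \smallskip
\item \textsc{$(1+\eps)$-approximation.}
  With other parameters, the same two lemmas give distance $(1+O(\eps))r$
  while ignoring $O(k/(\eps\delta))$ coordinates, for every $L_\rho$-norm,
  see Appendix~\ref{apnd:eps}. This bound is announced for $L_1$ in the
  introduction of \cite{HM17a}, while the appendix there derives
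  $O(k/(\eps^5\delta))$.
\end{compactenum}

\smallskip\noindent
All references to \cite{HM17a} are to its arXiv version. Results (B) and (C)
are not used in the proof of (A).

\subsection{Related Work}

The closest work is \cite{HM17a}, which has the only earlier proof of the
theorem that we know of. We keep its plan: sample coordinates, build an
\ANN{} data-structure on each sample, and repeat until some sample avoids the
corrupted coordinates. Lemma~\ref{lem:upper} is their argument for the near
point, adapted to our sampling. What changes is the treatment of all the
other points, and the choice of the final answer. A later note by the same
authors \cite{HM17b} gives a short account of locality sensitive hashing
(\LSH) on the hypercube, but does not treat the robust problem.

Drawing a fixed number of coordinates with replacement goes back to the
\LSH{} scheme of Indyk and Motwani \cite{IM98}. Random linear maps that keep
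the near point near with probability $n^{-\delta}$, and almost never bring a
far point close, have also been used to reduce other norms to $L_\infty$; see
Andoni \emph{et al.}~\cite{ANNRW17} and the survey
\cite[Section~6.1.2]{AIR18}.

Lemma~\ref{lem:lower} uses the classical exponential moment method
\cite{Che52}. The function $1-e^{-a}$, which appears in its proof as a smooth
version of $\min(a,1)$, is the ``soft cap'' that Cohen \cite{Coh17} uses for
sketching. The lemma compares a sample mean with a trimmed mean, and
comparisons of this kind are familiar in robust statistics, see \cite{LM19}.

\subsection{Techniques}

The proof in \cite{HM17a} takes eight lemmas. It truncates the coordinates at
a threshold determined by $r$, and classifies the points as light or heavy.
A projection is a concatenation of $\Theta(\log n)$ sparse blocks. For a
heavy point, a variance bound and Chebyshev's inequality handle one block. A
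second truncation and Hoeffding's inequality then combine the blocks.

\paragraph{Two inequalities.}
We use a single uniform sample of coordinates, and compare the (rescaled)
norm of the sampled vector directly with the tails of the original vector.
Up to constant factors, for every vector:
\begin{compactenum}[\quad(i)]
\item the sampled norm is at most the norm without the $k$ largest
  coordinates, with probability $\Omega(n^{-\delta})$, and
\item the sampled norm is at least the norm without the $O(k/\delta)$ largest
  coordinates, with high probability.
\end{compactenum}
Neither statement mentions $r$, so the points need not be classified. By (i),
some sample offers a candidate with small sampled distance. By (ii), every
point with small sampled distance is a good answer. The algorithm therefore
returns the candidate with the smallest sampled distance.

\paragraph{Why no truncation is needed.}
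To prove (ii) we bound the expectation of $e^{-Z}$, where $Z$ is the sum of
the sampled values. A huge coordinate can ruin the variance of $Z$, but it
only makes $e^{-Z}$ smaller.

\section{Preliminaries}

\subsection{The problem}

Throughout, $\rho \geq 1$ is fixed, $n \geq 2$, and $k$ belongs to
$[d] = \{1,\ldots,d\}$.

\begin{defn}
  For $x \in \R^d$ and an integer $j \geq 0$, the \emph{$j$-tail mass}
  $T_j(x)$ is the sum of the numbers $|x_1|^\rho, \ldots, |x_d|^\rho$ with
  the $j$ largest ones left out. In particular, $T_j(x) = 0$ for $j \geq d$.
  A \emph{$k$-robust nearest neighbor} of $q$ in $P$ is a point $q^* \in P$
  minimizing $T_k(q^* - q)$, and its \emph{$k$-robust distance} is
  $r = T_k(q^*-q)^{1/\rho}$.
\end{defn}

The next notion, from \cite{HM17a}, is needed only to state the result in its
original form.

\begin{defn}
  A point $x \in \R^d$ is \emph{$(\psi,R)$-light} if
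  $\sum_{i=1}^d \min(|x_i|,\psi)^\rho \leq R^\rho$.
\end{defn}

The query is fixed independently of the random choices of the
data-structure. \emph{With high probability} means with probability
$1 - O(n^{-\gamma})$, where $\gamma \geq 1$ is a constant of our choice.

\subsection{Projecting a point set}

\begin{defn}
  A \emph{random projection} of length $m$ is a sequence
  $M = (i_1,\ldots,i_m)$ of independent uniform indices from $[d]$. It acts
  linearly by $Mx = (x_{i_1},\ldots,x_{i_m})$. The \emph{sampled mass} of $x$
  is
  \[
    S_M(x) = \frac{d}{m} \, \|Mx\|_\rho^\rho .
  \]
\end{defn}

\section{The $k$-robust \ANN{} under the $L_\rho$-norm}
\label{sec:main}

\subsection{The preprocessing and query algorithms}
\label{sec:alg}

\paragraph{Input.}
We are given $P$, $k$, $\delta \in (0,1)$, and a black-box $c^{1/\rho}$-\ANN{}
data-structure for the $L_\rho$-norm, where $c \geq 1$.

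\paragraph{Preprocessing.}
Set
\[
  m = \Bigl\lceil \frac{\delta d \ln n}{2k} \Bigr\rceil
  \qquad\text{and}\qquad
  L = \bigl\lceil 6 \gamma\, n^\delta \ln n \bigr\rceil .
\]
Draw independent random projections $M_1,\ldots,M_L$ of length $m$, and write
$S_j$ for $S_{M_j}$. For each $j$, store the projected set $M_j P$ in an
\ANN{} data-structure $D_j$.

\paragraph{Query.}
For each $j$, query $D_j$ with $M_j q$, and let $v_j \in P$ be a point whose
projection is the answer. Return $v = v_\ell$, where $\ell$ is an index
minimizing $S_\ell(v_\ell - q)$.

\subsection{Analysis}

\subsubsection{The sampled mass lies between two tails}

In both lemmas, $x \in \R^d$ is arbitrary, $M$ is a random projection of
length $m$, and $\alpha > 1$. The main theorem uses only $\alpha = 2$.

\begin{lemma}
  \label{lem:upper}
  If $k < d$, then
  $\displaystyle
  \Prob{S_M(x) \leq \frac{\alpha d}{d-k}\, T_k(x)}
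  \geq \Bigl(1-\frac1\alpha\Bigr)\Bigl(1-\frac kd\Bigr)^m$.
\end{lemma}

\begin{proof}
  With probability $(1-k/d)^m$, the projection misses the $k$ coordinates
  left out of $T_k(x)$. Conditioned on this, each index is uniform among the
  other $d-k$ coordinates, so $S_M(x)$ has expectation
  $\frac{d}{d-k} T_k(x)$. By Markov's inequality, it exceeds $\alpha$ times
  this value with conditional probability at most $1/\alpha$.
\end{proof}

\begin{lemma}
  \label{lem:lower}
  For every integer $K \geq 1$, we have
  $\displaystyle
  \Prob{S_M(x) < \frac{T_K(x)}{\alpha}}
  \leq \exp\Bigl(-\Bigl(1-\frac1\alpha\Bigr)\frac{mK}{d}\Bigr)$.
\end{lemma}

\begin{proof}
  If $T_K(x) = 0$, the event is empty. Otherwise, scale $x$ so that
  $T_K(x) = K$; this does not change the event. Let $a_1 \geq \cdots \geq a_d$
  be the numbers $|x_i|^\rho$ in sorted order, so that $\sum_{i>K} a_i = K$.
  The function $a/(1+a)$ is increasing, and is at most $1-e^{-a}$ since
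  $e^a \geq 1+a$. Hence
  \begin{equation}
    \label{eq:key}
    \sum_{i=1}^d \bigl(1-e^{-a_i}\bigr)
    \;\geq\; \sum_{i \leq K} \frac{a_K}{1+a_K}
           + \sum_{i > K} \frac{a_i}{1+a_K}
    \;=\; \frac{K a_K + K}{1+a_K}
    \;=\; K .
  \end{equation}
  Let $Z = \|Mx\|_\rho^\rho$. As the $m$ indices are independent,
  \[
    \Ex{e^{-Z}}
    = \Bigl(\frac1d \sum_{i=1}^d e^{-a_i}\Bigr)^m
    \leq \Bigl(1-\frac Kd\Bigr)^m
    \leq e^{-mK/d}.
  \]
  The event in question is $Z < mK/(\alpha d)$. By Markov's inequality for
  $e^{-Z}$, its probability is at most $e^{mK/(\alpha d)} \, e^{-mK/d}$.
\end{proof}

\subsubsection{Putting everything together}

\begin{lemma}
  \label{lem:together}
  Let $K = \lceil 4(\gamma+3)k/\delta \rceil$, and let $r$ be the $k$-robust
  distance of a $k$-robust nearest neighbor $q^*$ of $q$. With high
  probability, the returned point $v$ satisfies $T_K(v-q) \leq 8c\,r^\rho$.
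\end{lemma}

\begin{proof}
  We may assume $K < d$, since otherwise $T_K$ vanishes. Then $k \leq d/2$,
  and the inequality $1-u \geq e^{-2u}$, for $u \in [0,1/2]$, gives
  \begin{equation}
    \label{eq:miss}
    (1-k/d)^m \geq e^{-2km/d} \geq n^{-\delta}/e .
  \end{equation}
  Call an index $j$ \emph{good} if $S_j(q^*-q) \leq 4r^\rho$. By
  Lemma~\ref{lem:upper} with $\alpha=2$, each index is good with probability
  at least $n^{-\delta}/6$, independently. So some index is good, except with
  probability $(1-n^{-\delta}/6)^L \leq n^{-\gamma}$.

  By Lemma~\ref{lem:lower} with $\alpha = 2$, for a given $p \in P$ and
  $i \in [L]$, the inequality
  \begin{equation}
    \label{eq:all}
    T_K(p-q) \leq 2 S_i(p-q)
  \end{equation}
  fails with probability at most $e^{-mK/(2d)} \leq n^{-\gamma-3}$. There are
  $nL = O(n^3)$ such pairs, so with high probability \eqref{eq:all} holds for
  all of them.

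  Suppose that both events happen, and let $j$ be good. Using
  \eqref{eq:all}, the choice of $\ell$, the guarantee of $D_j$, and the
  goodness of $j$, in this order, we get
  \begin{equation}
    \label{eq:chain}
    T_K(v-q)
    \leq 2 S_\ell(v_\ell - q)
    \leq 2 S_j(v_j - q)
    \leq 2c\, S_j(q^* - q)
    \leq 8c\, r^\rho .
  \end{equation}
  This is the claim.
\end{proof}

\subsection{The result}

\begin{theorem}
  \label{thm:main}
  Let $P$ be a set of $n$ points in $\R^d$, and let $k \in [d]$,
  $\delta \in (0,1)$ and $c \geq 1$. There is a data-structure for $k$-robust
  \ANN{} queries under the $L_\rho$-norm with the following properties.
  \begin{compactenum}[\;(A)]
  \item Its preprocessing time and space are dominated by those of
    $O(n^\delta \log n)$ data-structures for $c^{1/\rho}$-\ANN{} under the
    $L_\rho$-norm, each holding $n$ points in $O((d/k)\log n)$ dimensions.

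  \item Its query time is dominated by that of one query to each of these
    data-structures.

  \item Let $r$ be the $k$-robust distance from the query $q$ to $P$. With
    high probability, the returned point $v \in P$ is at $L_\rho$ distance at
    most $(8c)^{1/\rho} r$ from $q$ once $O(k/\delta)$ coordinates are
    ignored. Moreover, $q-v$ is
    $\bigl(r/k^{1/\rho},\, O(r(c+1/\delta)^{1/\rho})\bigr)$-light.
  \end{compactenum}
\end{theorem}

\begin{proof}
  We have $L = O(n^\delta \log n)$ and $m = O((d/k)\log n)$. Beyond the work
  done by $D_j$ itself, the algorithm spends $O(nm)$ time on it during
  preprocessing, and $O(m)$ time during a query. These are the sizes of the
  inputs handed to $D_j$, so (A) and (B) follow.

  The first claim of (C) is Lemma~\ref{lem:together}. For the second, let
  $x = q-v$. Bounding the terms of the $K$ largest coordinates of $x$ by
  $r^\rho/k$ each, we get
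  \[
    \sum_{i=1}^d \min\bigl(|x_i|^\rho,\, r^\rho/k\bigr)
    \leq \frac{K}{k}\, r^\rho + T_K(x)
    \leq \Bigl(\frac Kk + 8c\Bigr) r^\rho
    = O(c + 1/\delta)\, r^\rho . \qedhere
  \]
\end{proof}

\begin{remark}[Randomized black boxes]
  The chain \eqref{eq:chain} uses the guarantee of only one data-structure.
  It therefore suffices that each $D_j$, using its own random bits, answers
  correctly with probability at least $1/2$, and otherwise returns an
  arbitrary stored point or nothing. Add the correctness of $D_j$ to the
  definition of a good index, and double $L$.
\end{remark}

\begin{remark}[Choosing among the candidates]
  The algorithm of \cite{HM17a} returns the candidate with the smallest
  $k$-robust distance. The analysis there shows that some candidate is light.
  However, a light vector can have an arbitrarily large $k$-tail mass (take
  $k+1$ huge coordinates and zeros elsewhere), so that rule may pass over the
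  light candidate. Comparing sampled masses avoids this issue.
\end{remark}

\section{Budgeted version}
\label{sec:budget}

\subsection{Definition of the problem}

Here the norm is $L_1$, and ignoring coordinate $i$ costs $\xi_i \in (0,1]$.
(Coordinates of cost zero are deleted in advance.) Write
$\xi(B) = \sum_{i \in B} \xi_i$ and $W = \xi([d])$. For a budget $b$, let
\[
  T^\xi_b(x) = \min\Bigl\{ \sum_{i \notin B} |x_i|
     \;\Bigm|\; B \subseteq [d],\ \xi(B) \leq b \Bigr\}.
\]
Let $q^* \in P$ minimize $T^\xi_1(q^*-q)$, and let $r$ be this minimum.

\subsection{Algorithm}

As in \cite{HM17a}, coordinates are sampled in proportion to their costs, and
are then rescaled. A projection now has $m = \lceil \delta W (\ln n)/2 \rceil$
independent indices, each equal to $i$ with probability $\xi_i/W$, and
\[
  Mx = \bigl(x_{i_1}/\xi_{i_1}, \ldots, x_{i_m}/\xi_{i_m}\bigr),
  \qquad
  S_M(x) = \frac Wm \|Mx\|_1 .
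\]
Everything else is as in Section~\ref{sec:alg}. An index $i$ drawn $t$ times
can be stored as the single coordinate $t x_i/\xi_i$ without changing any
$L_1$ distance, so the projected points have at most $d$ dimensions.

\subsection{The result}

\begin{theorem}
  Let $K = 4(\gamma+3)/\delta$. The algorithm makes $O(n^\delta \log n)$
  queries to $c$-\ANN{} data-structures under the $L_1$-norm. With high
  probability, it returns a point $v$ with $T^\xi_{K+1}(v-q) \leq 8c\,r$.
\end{theorem}

\begin{proof}
  We may assume $W > K+1$, since otherwise all coordinates can be ignored.
  Let $B$ realize $T^\xi_1(q^*-q)$. A projection misses $B$ with probability
  at least $(1-1/W)^m \geq n^{-\delta}/e$. Conditioned on this, $S_M(q^*-q)$
  has expectation $Wr/(W-\xi(B)) \leq 2r$. Thus $S_M(q^*-q) \leq 4r$ with
  probability at least $n^{-\delta}/6$.

  Next, fix $x \in \R^d$, and order the coordinates so that
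  $a_i = |x_i|/\xi_i$ is non-increasing. Let $h$ be the first index with
  $\xi([h]) \geq K$, and let $\tau = \sum_{i>h} |x_i|$. Since
  $\xi([h]) \leq K+1$, we have $T^\xi_{K+1}(x) \leq \tau$. If $\tau > 0$,
  scale $x$ so that $\tau = K$. As in \eqref{eq:key},
  \[
    \sum_{i=1}^d \xi_i \bigl(1-e^{-a_i}\bigr)
    \geq \frac{\xi([h])\, a_h + \sum_{i>h} \xi_i a_i}{1+a_h}
    \geq K .
  \]
  Hence $\Ex{e^{-\|Mx\|_1}} \leq (1-K/W)^m \leq e^{-mK/W}$, and Markov's
  inequality gives
  \[
    \Prob{S_M(x) < \tau/2} \leq e^{-mK/(2W)} \leq n^{-\gamma-3}.
  \]
  This bound is trivial if $\tau = 0$. These are the two estimates used in
  Lemma~\ref{lem:together}, so the union bound and the chain
  \eqref{eq:chain} apply, with $T^\xi_{K+1}$ in place of $T_K$.
\end{proof}

\begin{remark}
  In \cite[Section~4.4]{HM17a}, where $c=2$, the guarantee is that the $L_1$
  norm of $q-v$ is at most $33(1+\eps)r$ after coordinate $i$ is capped at
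  $r\xi_i/(8/\delta - \xi_i)$. This follows by taking $\gamma = 2$. The caps
  of the ignored coordinates add up to at most
  $r(K+1)/(8/\delta-1) \leq 3r$, and the other coordinates contribute at most
  $16r$.
\end{remark}

\section{Conclusions}

The reduction from robust to standard \ANN{} search rests on the fact that
the mass of a uniform sample of coordinates lies between two tails of the
vector. It is below the $k$-tail often enough, and almost always above the
$O(k/\delta)$-tail. The method still samples coordinates, so we make no
progress on the challenge raised in \cite{HM17a} of finding an approach that
suits sparse points.

\begin{thebibliography}{ANNRW17}

\bibitem[AIR18]{AIR18}
A.~Andoni, P.~Indyk, and I.~Razenshteyn.
Approximate nearest neighbor search in high dimensions.
In \emph{Proc. Int. Congress of Mathematicians}, 2018. arXiv:1806.09823.

\bibitem[ANNRW17]{ANNRW17}
A.~Andoni, H.~L. Nguyen, A.~Nikolov, I.~Razenshteyn, and E.~Waingarten.
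Approximate near neighbors for general symmetric norms.
In \emph{Proc. 49th ACM Sympos. Theory Comput. (STOC)}, 2017.
arXiv:1611.06222.

\bibitem[Che52]{Che52}
H.~Chernoff.
A measure of asymptotic efficiency for tests of a hypothesis based on the sum
of observations.
\emph{Ann. Math. Statist.}, 23:493--507, 1952.

\bibitem[Coh17]{Coh17}
E.~Cohen.
HyperLogLog hyper extended: Sketches for concave sublinear frequency
statistics.
In \emph{Proc. 23rd ACM SIGKDD Conf. (KDD)}, 2017. arXiv:1607.06517.

\bibitem[HM17a]{HM17a}
S.~Har-Peled and S.~Mahabadi.
Proximity in the age of distraction: Robust approximate nearest neighbor
search.
In \emph{Proc. 28th ACM-SIAM Sympos. Discrete Algs. (SODA)}, pages 1--15,
2017. arXiv:1511.07357.

\bibitem[HM17b]{HM17b}
S.~Har-Peled and S.~Mahabadi.
LSH on the hypercube revisited. arXiv:1704.02546, 2017.

\bibitem[IM98]{IM98}
P.~Indyk and R.~Motwani.
Approximate nearest neighbors: Towards removing the curse of dimensionality.
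In \emph{Proc. 30th ACM Sympos. Theory Comput. (STOC)}, pages 604--613, 1998.

\bibitem[LM19]{LM19}
G.~Lugosi and S.~Mendelson.
Mean estimation and regression under heavy-tailed distributions: A survey.
\emph{Found. Comput. Math.}, 19, 2019. arXiv:1906.04280.

\end{thebibliography}

\appendix

\section{Trading coordinates for accuracy}
\label{apnd:eps}

The factor $8$ in Lemma~\ref{lem:together} comes from two uses of $\alpha=2$
and from the ratio $d/(d-k)$. Each of these three factors can be reduced to
$1+\eps$.

\begin{theorem}
  Let $\eps \in [1/n, 1]$, and run the algorithm of Section~\ref{sec:alg}
  with the same $m$ and with
  $L = \lceil 6\gamma\, \eps^{-1} n^\delta \ln n \rceil$. Let
  $K = \lceil 4(\gamma+4)k/(\eps\delta) \rceil$. With high probability, the
  returned point $v$ satisfies $T_K(v-q) \leq (1+\eps)^3 c\, r^\rho$.
\end{theorem}

\begin{proof}
  We may assume $K<d$. Then $k/d \leq \eps/2$, so \eqref{eq:miss} holds and
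  $d/(d-k) \leq 1+\eps$. Take $\alpha = 1+\eps$, and note that
  $1-1/\alpha \geq \eps/2$.

  By Lemma~\ref{lem:upper}, each index $j$ satisfies
  $S_j(q^*-q) \leq (1+\eps)^2 r^\rho$ with probability at least
  $\eps n^{-\delta}/6$. So some index does, except with probability
  $n^{-\gamma}$. By Lemma~\ref{lem:lower}, the inequality
  $T_K(p-q) \leq (1+\eps) S_i(p-q)$ fails with probability at most
  $e^{-\eps mK/(2d)} \leq n^{-\gamma-4}$, for each of the $nL = O(n^4)$ pairs
  $(p,i)$. Thus, with high probability, for an index $j$ as above,
  \[
    T_K(v-q)
    \leq (1+\eps) S_\ell(v_\ell-q)
    \leq (1+\eps) S_j(v_j-q)
    \leq (1+\eps) c\, S_j(q^*-q)
    \leq (1+\eps)^3 c\, r^\rho . \qedhere
  \]
\end{proof}

In particular, for $c = 1+\eps$, the returned point is at distance
$(1+O(\eps))r$ from the query once $O(k/(\eps\delta))$ coordinates are
ignored.

\end{document}
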